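\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Triply Graded Homology Detects Split Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a link is split exactly when its triply graded Khovanov--Rozansky homology has the same ranks as that of the disjoint union of its pieces. We also give an inequality of total ranks which is an equality for split links and for no others. The proof extends the link splitting isomorphism of Batson--Seed and Gorsky--Hogancamp across a locus of codimension two, and then uses work of Dowlin and Wang on knot Floer homology.
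\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quantum link polynomials are easy to define and hard to interpret. The Jones polynomial cannot even tell whether a link comes apart: there are non-split links with the Jones polynomial of an unlink \cite{ekt}. The homology theories that categorify these polynomials do better. Khovanov homology \cite{kh} detects the unknot \cite{km}, and it detects the unlinks, both as a module \cite{hn} and through its ranks \cite{bs}.

In this paper we show that the ranks of the triply graded homology of Khovanov and Rozansky \cite{kr2} recognize every split link, whatever its pieces are. Let $L=L_1\cup\dots\cup L_s$ be a partition of an oriented link into nonempty sublinks. We say that $L$ \emph{splits} along the partition if the $L_j$ lie in disjoint balls. Write $H(L)$ for the unreduced triply graded homology of $L$, with rational coefficients.

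\begin{theorem}\label{thm:graded}
The link $L$ splits along $L_1\cup\dots\cup L_s$ if and only if
\[ H(L)\cong H(L_1)\otimes\dots\otimes H(L_s) \]
as triply graded vector spaces.
\end{theorem}

There is also a test that ignores the gradings. Reducing the complex once on every component gives a finite-dimensional space $\hH(L)$, of twice the dimension of Rasmussen's totally reduced homology \cite{ras}.

\begin{theorem}\label{thm:total}
For any link $L=L_1\cup L_2$,
\[ \dim\hH(L)\ \ge\ \dim\hH(L_1)\cdot\dim\hH(L_2), \]
with equality if and only if $L$ splits along $L_1\cup L_2$.
\end{theorem}

Each component $c$ of $L$ gives an operator $x_c$ on $H(L)$. Linking always creates torsion for the differences of these operators.

\begin{theorem}\label{thm:torsion}
The link $L$ splits along $L_1\cup L_2$ if and only if $x_a-x_b$ acts injectively on $H(L)$ for all components $a\subset L_1$ and $b\subset L_2$.
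\end{theorem}

Theorem~\ref{thm:total} yields criteria that make no reference to sublinks. Let $P_L(Q,A,T)$ be the Poincar\'e series of $H(L)$.

\begin{corollary}\label{cor:intrinsic}
Let $L$ have $m$ components.
\begin{enumerate}
\item $\dim\hH(L)\ge 2^m$, with equality only for the unlink.
\item $L$ is a split union of knots if and only if
\[ \dim\hH(L)=\lim_{Q\to1}(1-Q^2)^m\,P_L(Q,1,1). \]
\end{enumerate}
\end{corollary}

Two earlier theorems are closest to ours. The first is numerical, but it concerns only trivial components.

\begin{theorem}[Batson--Seed \cite{bs}]
A link with $m$ components whose Khovanov homology over $\F_2$ has the bigraded ranks of the $m$-component unlink is the unlink.
\end{theorem}

Batson and Seed also proved that the rank of the Khovanov homology of a link is at least the product of the ranks for its components. Equality there does not imply splitting. For unknotted components it holds over $\F_2$ exactly for the forests of unknots \cite{xz}, which include the Hopf link. The second theorem covers all split links, but it needs a module structure and positive characteristic.

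\begin{theorem}[Lipshitz--Sarkar \cite{ls} for $p=2$, Wang \cite{wang}]
Let $p$ be prime. Two points of a link are separated by a sphere in its complement if and only if the $\mathfrak{sl}_p$ homology over $\F_p$, reduced at the first point, is free over the ring $\F_p[X]/(X^p)$ acting at the second.
\end{theorem}

Theorem~\ref{thm:graded} has the numerical hypothesis of the first result and the generality of the second. It does so in a larger homology theory: we do not prove its analogue for Khovanov homology. Section~\ref{sec:ex} explains which step is missing there.

\medskip
\noindent{\bf Deformations.} Batson and Seed deformed the Khovanov differential by a parameter $y$, so that the components of a link pass freely through one another when $y\ne0$. Cautis and Kamnitzer \cite{ck} and Gorsky and Hogancamp \cite{gh} carried this over to other theories. In triply graded homology the components also pass through one another when $x_a\ne x_b$. A link and its split counterpart therefore have the same deformed homology outside the locus where $y=0$ and some $x_a=x_b$, and this locus has codimension two.

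Under the hypothesis of any of our theorems, the deformation has no $y$-torsion. The comparison then extends across the missing locus, as in Hartogs' theorem, to an inclusion of one module in the other. The same hypothesis forces the inclusion to be onto. So a coincidence of ranks becomes an isomorphism of modules over both the even operators $x_c$ and their odd partners. The odd operators control how Khovanov homology grows when a band between two components is twisted, and Wang showed that this growth detects splitting.

That splitting maps are injective when the deformation is free over $\Q[y]$ is due to Gorsky and Hogancamp \cite[\S1.1]{gh}. Arguments in codimension two are familiar from Haiman's work \cite{haiman}, which they use for torus links. The periodic complex of \S\ref{sec:twist} is a version of the unrolled complex of \cite{ls}.

\medskip
\noindent{\bf Outline.} In \S\ref{sec:const} we recall triply graded homology and its deformation, and in \S\ref{sec:cross} we study crossing changes. The extension argument is in \S\ref{sec:ext}. In \S\ref{sec:twist} we pass to Khovanov homology and twist a band. We prove the main theorems in \S\ref{sec:detect} and work out a family of examples in \S\ref{sec:ex}.

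\section{Our construction}\label{sec:const}

\subsection{A review of triply graded homology}
(Following \cite{khsoergel,gh,bghw}.)

Let $R=\Q[x_1,\dots,x_n]$, and regard an $R$-bimodule as a module over the variables $x_i$ and $x_i'$. Let $B_i=R\otimes_{R^{s_i}}R$, where $s_i$ exchanges $x_i$ and $x_{i+1}$. There are bimodule maps
\[ \mu\colon B_i\to R,\quad 1\mapsto1, \qquad\qquad \Delta\colon R\to B_i,\quad 1\mapsto x_i-x'_{i+1}. \]
Both $\mu\Delta$ and $\Delta\mu$ are multiplication by $x_i-x'_{i+1}$. On both $R$ and $B_i$, this element equals $x_i'-x_{i+1}$.

We use three gradings $(Q,A,T)$, with $\deg x_i=(2,0,0)$. The Rouquier complexes of the braid generators are
\[ F(\sigma_i)=[\,Q^{-1}B_i\xrightarrow{\mu}Q^{-1}R\,],\qquad F(\sigma_i^{-1})=[\,QR\xrightarrow{\Delta}Q^{-1}B_i\,], \]
with $B_i$ in $T$-degree zero. The complex $F(\beta)$ of a braid word is the tensor product of these over its crossings. Each edge $p$ of the braid diagram has a variable $x_p$ acting on $F(\beta)$. The top edges carry the $x_i$ and the bottom edges carry the $x_i'$.

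At a crossing $c$, write $d_c$ for the displayed map and $h_c$ for the other one of $\mu,\Delta$, which runs backwards. We use the Koszul sign rule, so these odd operators square to zero and anticommute with those at other crossings. Suppose that one strand at $c$ runs from the upper left edge $p$ to $p'$, and the other from the upper right edge $r$ to $r'$. Then
\begin{equation}\label{eq:slide}
d_ch_c+h_cd_c=x_p-x_{p'}=x_{r'}-x_r .
\end{equation}

The Hochschild cohomology $\HH(M)$ of a bimodule is the homology of
\[ M\otimes\Lambda[\theta_1,\dots,\theta_n],\qquad d_+=\sum_i(x_i-x_i')\theta_i, \]
where $\theta_i$ is odd of degree $(-2,1,0)$. The $x_i$ and $\theta_i$ act on $\HH(M)$, naturally in $M$, and $x_i=x_i'$ there. Let $C(\beta)$ be the result of applying $\HH$ to each term of $F(\beta)$. It has the differential $d_0=\sum_c d_c$. Write $H(\beta)$ for its homology and $P(\beta)$ for the Poincar\'e series of $H(\beta)$.

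The complex $C(\beta)$ is finitely generated over $R$, and it is bounded in $A$ and $T$. By \eqref{eq:slide}, edges on the same component $c$ of the closure act on homology by the same operator $x_c$.

Let $L$ be the closure of $\beta$. After a grading shift, $H(\beta)$ is the link invariant $H(L)$, and its $\Q[x_c]$-module structure is also an invariant \cite{kr2,khsoergel,ras}. The shift is linear in the writhe $\operatorname{wr}(\beta)$, the number of strands $n$ and the number of components $m$. Its $A$-part is
\begin{equation}\label{eq:shift}
\tfrac12\,(\operatorname{wr}(\beta)-n+m);
\end{equation}
see \cite[\S1.6]{gh}.

For a list $g=(g_1,\dots,g_l)$ of linear forms in $x_1,\dots,x_n$, the Koszul complex $C\otimes K(g)$ is $C\otimes\Lambda[\zeta_1,\dots,\zeta_l]$ with the extra differential $d_g=\sum g_j\,\partial/\partial\zeta_j$. Here $\deg\zeta_j=(2,0,-1)$. We define $\hH(L)$ to be the homology of $C(\beta)\otimes K(g)$ when $g$ lists the variable of one top edge on each component.

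Its dimension is a link invariant \cite{ras}. Briefly, moving a chosen edge past a crossing $c$ conjugates the differential by $1\pm h_c\,\partial/\partial\zeta_j$, and Markov moves can be made away from the chosen edges.

\begin{lemma}\label{lem:translate}
Let $e$ and $\bar\theta$ be the averages of the $x_i$ and of the $\theta_i$. Then
\[ C(\beta)=\overline C(\beta)\otimes\Q[e]\otimes\Lambda[\bar\theta], \]
where $d_0$, the $x_i-e$ and the $\theta_i-\bar\theta$ act on the first factor.
\end{lemma}
\begin{proof}
Since $e$ is symmetric, $e=e'$ on $F(\beta)$. The bimodules $R$ and $B_i$ and the maps $\mu$ and $\Delta$ are obtained by adjoining $e$ to their analogues over the ring generated by the $x_i-e$. The relation $e=e'$ also gives $d_+=\sum(x_i-x_i')(\theta_i-\bar\theta)$.
\end{proof}

\subsection{The deformation}

Fix a partition $L=L_1\cup L_2$. We call a braid $\beta$ with closure $L$ \emph{adapted} if its first $k$ top edges lie on $L_1$ and the others lie on $L_2$. Conjugation permutes the top edges arbitrarily. So adapted braids exist, and we may also prescribe the components through positions $k$ and $k+1$.

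Give the strands of $L_1$ weight $1$ and those of $L_2$ weight $0$. At a crossing $c$, let $\epsilon_c$ be the weight of the upper left edge minus that of the upper right edge. The crossing is \emph{mixed} if $\epsilon_c\neq0$. Let $y$ be a variable of degree $(-2,0,2)$, and put
\[ d=\sum_c\,(d_c+\epsilon_c\,y\,h_c). \]
This operator on $F(\beta)[y]$ has degree $(0,0,1)$. By \eqref{eq:slide} its square telescopes along the strands of $L_1$:
\[ d^2=y\sum_{i\le k}(x_i-x_i'). \]
So $d$ is a differential on $C(\beta)[y]$. This is the construction of \cite{gh}, with their variables $y_i$ set to $y$ for $i\le k$ and to $0$ for $i>k$.

To treat $H$ and $\hH$ together, we allow a Koszul factor. Call a list $g$ \emph{internal} if each entry is a difference $x_i-x_j$ with $i,j\le k$ or with $i,j>k$. The empty list is internal. For internal $g$, set
\begin{align*}
H_g(\beta)&=H^*\big(C(\beta)\otimes K(g),\ d_0+d_g\big),\\
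Y_g(\beta)&=H^*\big(C(\beta)[y]\otimes K(g),\ d+d_g\big).
\end{align*}
These are graded modules over $S=R\otimes\Lambda[\theta_1,\dots,\theta_n]$ and over $S[y]$, respectively. The $h_c$ still give homotopies, so the operators $x_c$ are well defined on both. Multiplication by $y$ gives an exact sequence
\begin{equation}\label{eq:uct}
0\to Y_g(\beta)/yY_g(\beta)\to H_g(\beta)\to\ker\big(y\colon Y_g(\beta)\to Y_g(\beta)\big)\to0,
\end{equation}
in which the first map preserves degrees.

We will use the notation
\[ f=\prod_{a\subset L_1,\ b\subset L_2}(x_a-x_b),\qquad z=x_k-x_{k+1},\qquad \vartheta=\theta_k-\theta_{k+1}. \]
In the product, each component is represented by one of its top edges.

\subsection{Split braids}

Let $\beta_j$ be the braid formed by the strands of $L_j$, and let $\beta_1\sqcup\beta_2$ be the two placed side by side. Put
\[ H^0=H_g(\beta_1\sqcup\beta_2). \]
This braid has no mixed crossings, so $Y_g(\beta_1\sqcup\beta_2)=H^0[y]$.

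\begin{lemma}\label{lem:split}
The elements $f$ and $z$ act injectively on $H^0$. On $H^0/zH^0$, the kernel of $\vartheta$ equals its image.
\end{lemma}
\begin{proof}
We have $C(\beta_1\sqcup\beta_2)=C(\beta_1)\otimes C(\beta_2)$. Apply Lemma~\ref{lem:translate} to each factor. Since $g$ is internal, it acts on $\overline C(\beta_1)\otimes\overline C(\beta_2)$, and so
\[ H^0=V\otimes\Q[e_1,e_2]\otimes\Lambda[\bar\theta_1,\bar\theta_2] \]
for some graded vector space $V$. For $i\le k<j$, the operator $x_i-x_j$ is $e_1-e_2$ plus an endomorphism of $V$. It is monic in $e_1$, hence injective.

Similarly, $\vartheta$ is $\bar\theta_1-\bar\theta_2$ plus an odd endomorphism of $V$. The contraction $\iota=\partial/\partial\bar\theta_1$ commutes with $z$ and satisfies $\iota\vartheta+\vartheta\iota=1$.
\end{proof}

\section{Crossing changes}\label{sec:cross}

Let $\beta_+$ and $\beta_-$ differ at one mixed crossing $c$, where they have the letters $\sigma_i$ and $\sigma_i^{-1}$. Put $\eta=\epsilon_cy$. The deformed complexes of these two letters are
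\[ B_i\ \underset{\eta\Delta}{\overset{\mu}{\rightleftarrows}}\ R \qquad\text{and}\qquad R\ \underset{\eta\mu}{\overset{\Delta}{\rightleftarrows}}\ B_i . \]
Define a map $\psi$ from the first to the second to be the identity on $B_i$ and multiplication by $\eta$ on $R$. It has degree zero and commutes with $d$. Extended by the identity at the other crossings, it induces
\[ \psi_*\colon Y_g(\beta_+)\to Y_g(\beta_-) \qquad\text{and}\qquad \psi_*\colon H_g(\beta_+)\to H_g(\beta_-). \]
The first map is $S[y]$-linear. The second, obtained by setting $y=0$, is $S$-linear.

\begin{lemma}\label{lem:cone}
Let $a$ and $b$ be the components that meet at $c$. The kernels and cokernels of both maps $\psi_*$ are killed by $x_a-x_b$. Those of the first map are also killed by $y$.
\end{lemma}
\begin{proof}
We follow \cite[Proposition 4.3]{gh}. In the mapping cone of $\psi$, cancel the identity map between the two copies of $B_i$. What remains at the crossing is
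\[ R\ \underset{\eta}{\overset{x_i-x_{i+1}}{\rightleftarrows}}\ R, \]
where the upper arrow is the composite $\mu\Delta$ created by the cancellation. The identity of $R$, taken in one direction or the other, is a null-homotopy for $x_i-x_{i+1}$ and for $\eta$.

The cancellation and these homotopies are bimodule maps. They therefore persist after we tensor with the other crossings, apply $\HH$, and add the Koszul factor. So the homology of the cone is killed by $y$, and by the difference of the variables on the two upper edges at $c$.

Each of $a$ and $b$ passes through $c$ only once. Hence any top edge of $a$ is joined to an upper edge of $c$ by a path in $a$ that avoids $c$, and likewise for $b$. The homotopies $h_{c'}$ with $c'\ne c$ commute with $\psi$, so they act on the cone. By \eqref{eq:slide}, $x_a-x_b$ acts as zero on its homology. The long exact sequence of the cone finishes the proof, and the same argument applies with $y=0$.
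\end{proof}

\begin{proposition}\label{prop:local}
Let $\beta$ be adapted and $g$ internal, and put $Y=Y_g(\beta)$. There are degree-preserving isomorphisms of $S[y]$-modules
\[ \phi_y\colon Y[y^{-1}]\to H^0[y^{\pm1}],\qquad \phi_f\colon Y[f^{-1}]\to H^0[f^{-1}][y], \]
which agree after both $y$ and $f$ are inverted. Also $H_g(\beta)[f^{-1}]\cong H^0[f^{-1}]$ as $S$-modules.
\end{proposition}
\begin{proof}
Let $\beta^-$ be the word obtained from $\beta$ by making every mixed crossing negative. Let $\beta^0$ be the word in which $L_1$ passes over $L_2$ at every mixed crossing. Composites of the maps $\psi_*$ give
\[ Y_g(\beta)\longrightarrow Y_g(\beta^-)\longleftarrow Y_g(\beta^0). \]
By Lemma~\ref{lem:cone}, both arrows become isomorphisms when either $y$ or $f$ is inverted.

In $\beta^0$ the two sublinks lie in separate layers, and $L_1$ occupies the first $k$ positions at both ends. So $\beta^0=\beta_1\sqcup\beta_2$ in the braid group. The deformed Rouquier complex depends only on the element of the braid group, up to a degree-zero homotopy equivalence made of $y$-linear bimodule maps \cite[\S2]{gh}, \cite[\S2.3]{bghw}. Applying $\HH$ gives $Y_g(\beta^0)\cong H^0[y]$ as graded $S[y]$-modules. Both $\phi_y$ and $\phi_f$ are localizations of this one diagram, so they are compatible. The last statement is the same argument with $y=0$.
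\end{proof}

\section{Extension in codimension two}\label{sec:ext}

Keep $\beta$ and $g$ fixed, and abbreviate $H=H_g(\beta)$ and $Y=Y_g(\beta)$. Let $P$ and $P^0$ be the Poincar\'e series of $H$ and $H^0$, and let $t=Q^{-2}T^2$ be the weight of $y$. A bar over a series means that we keep only the two gradings $A$ and $Q+T$. Inequalities between series are coefficientwise.

\begin{proposition}\label{prop:ext}
\ 
\begin{enumerate}
\item $\overline P\ge\overline{P^0}$, with equality if and only if $Y$ has no $y$-torsion.
\item If $Y$ has no $y$-torsion, then $\phi_y$ embeds $Y$ in $H^0[y]$, and every element of the quotient is killed by a power of $y$ and by a power of $f$. In particular,
\[ \frac{P}{1-t}\le\frac{P^0}{1-t}. \]
\item If $P=P^0$, or if $f$ acts injectively on $H$, then $H\cong H^0$ as graded $S$-modules.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Multiplication by $y$ preserves $A$ and $Q+T$. In each such bidegree the deformed complex is a finitely generated free $\Q[y]$-module. So in each bidegree $Y$ is a sum of a free module and modules $\Q[y]/(y^j)$. By Proposition~\ref{prop:local}, the rank of the free part is the dimension of $H^0$ in that bidegree. In \eqref{eq:uct}, each free summand contributes one dimension to $H$, in its own bidegree, and each torsion summand contributes two more.

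(2) Since $Y$ embeds in $Y[y^{-1}]$, the map $\phi_y$ embeds it in $H^0[y^{\pm1}]$. Let $v\in Y$, and write $\phi_y(v)=\sum_jv_jy^j$ with $v_j\in H^0$. After $f$ is inverted this element equals $\phi_f(v)$, which involves no negative powers of $y$. So for $j<0$ the coefficient $v_j$ is killed by a power of $f$. Lemma~\ref{lem:split} gives $v_j=0$, and hence $\phi_y(Y)\subset H^0[y]$.

This inclusion localizes to $\phi_y$ and to $\phi_f$. Both are isomorphisms, which proves the claim about the quotient. Finally, \eqref{eq:uct} gives $H=Y/yY$, so the Poincar\'e series of $Y$ is $P/(1-t)$.

(3) Suppose first that $P=P^0$. By (1) and (2), $Y$ is a submodule of $H^0[y]$ with the same Poincar\'e series. Each tridegree is finite-dimensional, so $Y=H^0[y]$.

Now suppose that $f$ acts injectively on $H$, and therefore on its submodule $Y/yY$. Let $N\subset Y$ consist of the elements killed by a power of $y$. The module $Y[f^{-1}]\cong H^0[f^{-1}][y]$ has no $y$-torsion, so every element of $N$ is killed by a power of $f$. Since $N\cap yY=yN$, the quotient $N/yN$ embeds in $Y/yY$, and so it is zero. But $N$ is bounded below in $T$, and $y$ raises $T$. Thus $N=0$, and by (2) we may regard $Y$ as a submodule of $H^0[y]$.

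If $Y\ne H^0[y]$, then by (2) there is a $v\in H^0[y]$ with $v\notin Y$ and $yv\in Y$. The class of $yv$ in $Y/yY$ is nonzero. Again by (2), $f^jv\in Y$ for some $j$, so $f^j$ kills that class. This is a contradiction.

In both cases $Y=H^0[y]$, and therefore $H=Y/yY\cong H^0$.
\end{proof}

\section{Twisting a band}\label{sec:twist}

The module structure obtained in Proposition~\ref{prop:ext} has a topological consequence, which is the goal of this section.

\begin{proposition}\label{prop:sphere}
Let $\beta$ be adapted and $g$ internal, and suppose that $H_g(\beta)\cong H^0$ as $S$-modules. Then a sphere in the complement of $L$ separates the components through positions $k$ and $k+1$.
\end{proposition}

\subsection{The differential to Khovanov homology}

For each term $M$ of $F(\beta)$, consider the operator
\[ d_-=\frac13\sum_i\,(x_i^2+x_ix_i'+x_i'^2)\,\frac{\partial}{\partial\theta_i} \]
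on $M\otimes\Lambda[\theta_1,\dots,\theta_n]$. Its anticommutator with $d_+$ is $\frac13\sum(x_i^3-x_i'^3)$, which vanishes because symmetric functions act in the same way on both sides of $M$. So $d_-$ acts on $C(\beta)$. There it squares to zero, anticommutes with $d_0$, lowers $A$ by one, and satisfies
\begin{equation}\label{eq:theta}
d_-\theta_i+\theta_id_-=x_i^2 .
\end{equation}
This is Rasmussen's differential for $\mathfrak{sl}_2$ \cite{ras}, in the form used in \cite[\S3]{bghw}.

We need two known facts. First, the homology of $(C(\beta),d_-)$ is concentrated in $A$-degree zero, and with the differential $d_0$ it is the $\mathfrak{sl}_2$ complex of \cite{kr1}; see \cite{ras,bghw}. Second, the $\mathfrak{sl}_2$ complex is isomorphic to Khovanov's complex over $\Q$, up to mirror image \cite{kr1,hughes}. At each vertex of the cube, this isomorphism sends an edge variable to plus or minus the generator of its circle, with a sign that depends only on the edge.

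Write $CKh$ for this complex. Mirror images affect neither splitting nor ranks, so we will ignore them. We obtain a quasi-isomorphism
\[ \pi\colon(C(\beta),\ d_0+d_-)\to CKh \]
that vanishes in positive $A$-degree. In particular $\pi\theta_i=0$. It carries $x_i$ to $\pm X_i$, where $X_i$ is the basepoint operator of the $i$th top edge.

Put $z'=x_k+x_{k+1}$. On $CKh$ we have $zz'=x_k^2-x_{k+1}^2=0$. Let $\calU$ be the total complex of
\begin{equation}\label{eq:periodic}
\cdots\to CKh\xrightarrow{\ z\ }CKh\xrightarrow{\ z'\ }CKh\xrightarrow{\ z\ }CKh\to\cdots .
\end{equation}
Up to sign and order, $z$ and $z'$ are $X_k-X_{k+1}$ and $X_k+X_{k+1}$.

\begin{lemma}\label{lem:acyclic}
Under the hypotheses of Proposition~\ref{prop:sphere}, the complex $\calU$ is acyclic.
\end{lemma}
\begin{proof}
We lift $\calU$ to the triply graded complex. Let $\xi$ be an odd variable and $u$ an even one, and set
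\begin{gather*}
\calP=C(\beta)\otimes K(g)\otimes\Lambda[\xi]\otimes\Q[u^{\pm1}],\\
D=(d_0+d_g)+z\frac{\partial}{\partial\xi}+u\vartheta+d_--uz'\xi .
\end{gather*}
By \eqref{eq:theta}, the anticommutator of $d_-$ and $u\vartheta$ is $uzz'$. That of $z\,\partial/\partial\xi$ and $-uz'\xi$ is $-uzz'$. All other pairs anticommute, so $D^2=0$.

The differential has degree one for the grading $T-A-\deg_\xi+2\deg_u$. Since $T$ and $A$ are bounded, only finitely many powers of $u$ occur in each degree. Both filtrations used below are therefore finite in each degree, and their spectral sequences converge.

First filter by the weight $-3A-\deg_\xi+5\deg_u$. The five terms of $D$, in the order written, raise this weight by $0,1,2,3$ and $4$. The $E_1$ page is $H_g(\beta)\otimes\Lambda[\xi]\otimes\Q[u^{\pm1}]$, with differential $z\,\partial/\partial\xi$. By hypothesis and Lemma~\ref{lem:split}, $z$ is injective, so
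\[ E_2=\big(H_g(\beta)/zH_g(\beta)\big)[u^{\pm1}]. \]
Classes on this page are represented by $(d_0+d_g)$-cycles that do not involve $\xi$, so the next differential is $u\vartheta$. By Lemma~\ref{lem:split} again, $E_3=0$. Thus $\calP$ is acyclic.

Next, identify $\calU$ with $CKh\otimes\Lambda[\xi]\otimes\Q[u^{\pm1}]$, carrying the differential $d_0+z\,\partial/\partial\xi-uz'\xi$. Since $\pi\vartheta=0$, the map $\pi$ induces a chain map $\calP\to\calU\otimes K(g)$. Filter both sides by $2\deg_u-\deg_\xi$. On the associated graded complexes we get copies of the quasi-isomorphism $\pi\otimes K(g)$. Hence $\calU\otimes K(g)$ is acyclic.

Finally, $\calU\otimes K(g)$ is an iterated mapping cone of the operators $g_j$. These are nilpotent, because $x_i^2=0$ on $CKh$. If the cone of a nilpotent chain map is acyclic, then that map is both nilpotent and invertible on homology, so the homology is zero. Removing the cones one at a time shows that $\calU$ is acyclic.
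\end{proof}

\subsection{Growth of ranks}

Attach a short band between the top edges $k$ and $k+1$, and give it $j$ half twists. Call the resulting link $L^{(j)}$. When $j$ is odd the band respects the orientation of $L$. Increasing $j$ by two adds a full twist.

\begin{lemma}\label{lem:bounded}
If $\calU$ is acyclic, then the dimension of the reduced Khovanov homology $\widetilde{Kh}(L^{(j)};\Q)$ is bounded independently of $j$.
\end{lemma}
\begin{proof}
We use the standard simplification of the complex of a twist region \cite{kh,bn}. It has one term in which the band is untwisted, and a row of $|j|$ terms in which the band is absent. The maps along the row are alternately the difference and the sum of the dots on the two strands. So, up to grading shifts, the Khovanov complex of $L^{(j)}$ is homotopy equivalent to a mapping cone of two complexes. One is the complex of $L^{(0)}$, and the other consists of $|j|$ consecutive columns of \eqref{eq:periodic}.

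Suppose that $CKh$ is supported in $N$ consecutive homological degrees. Then the truncated complex has the same homology as $\calU$, or is zero, in all but at most $2(N+2)$ degrees. In each degree it has dimension at most $\dim CKh$. Therefore
\[ \dim Kh(L^{(j)};\Q)\le\dim Kh(L^{(0)};\Q)+2(N+2)\dim CKh . \]

It remains to note that $\dim\widetilde{Kh}\le\dim Kh$ over $\Q$. The equivariant Lee complex \cite{khfrob} is a complex of graded free $\Q[X]$-modules. It is thus a sum of copies of $\Q[X]$ and of $\Q[X]\xrightarrow{X^i}\Q[X]$. Setting $X=0$ gives the reduced complex and setting $X^2=0$ gives the unreduced one, and the inequality holds for each summand.
\end{proof}

Floer homology enters through the following two results. The second is the Floer-theoretic step in the proof of Wang's detection theorem.

\begin{theorem}[Dowlin \cite{dowlin}]\label{thm:dowlin}
For a link $J$ with $l$ components,
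\[ \dim\widehat{HFK}(J;\Q)\le2^{l-1}\dim\widetilde{Kh}(J;\Q). \]
\end{theorem}

\begin{theorem}[Wang \cite{wang}]\label{thm:wang}
Join two components $a$ and $b$ of an oriented link $L$ by an orientation-preserving band. Let $J_i$ be the link obtained after adding $i$ full twists to the band. If no sphere in the complement of $L$ separates $a$ from $b$, then $\dim\widehat{HFK}(J_i;\Q)$ is an unbounded function of $i\in\Z$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
Take $J_i=L^{(2i+1)}$. By Lemmas~\ref{lem:acyclic} and~\ref{lem:bounded} and Theorem~\ref{thm:dowlin}, the knot Floer homology of $J_i$ has bounded dimension. Now apply Theorem~\ref{thm:wang}.
\end{proof}

\section{Detecting split links}\label{sec:detect}

A link that splits along $L_1\cup L_2$ is the closure of a braid $\beta_1\sqcup\beta_2$, whose complex is a tensor product. With Lemma~\ref{lem:split}, this shows that split links satisfy the condition in each of the three main theorems. We prove the converses.

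It is enough to separate each component $a\subset L_1$ from each component $b\subset L_2$ by some sphere. Indeed, $L$ is a union of non-split sublinks lying in disjoint balls. If all such pairs can be separated, then each of these sublinks lies in $L_1$ or in $L_2$. Joining the balls by tubes then splits $L$ along $L_1\cup L_2$.

\subsection{Proof of Theorem~\ref{thm:torsion}}

Given $a$ and $b$, choose an adapted braid with $a$ in position $k$ and $b$ in position $k+1$. Let $g$ be empty. By hypothesis $f$ acts injectively on $H(\beta)$. Proposition~\ref{prop:ext}(3) gives $H(\beta)\cong H^0$, and Proposition~\ref{prop:sphere} gives a sphere separating $a$ from $b$. \qed

\subsection{Proof of Theorem~\ref{thm:graded}}

Present $L$ as the closure of a braid $\beta$ whose top edges lie on $L_1,\dots,L_s$, in that order. Let $\beta_j$ be the braid of $L_j$, and let $\gamma_j$ be the braid of $L_j\cup\dots\cup L_s$. Thus $\gamma_1=\beta$ and $\gamma_s=\beta_s$. For $j<s$, Proposition~\ref{prop:ext}(1) with $g$ empty gives
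\begin{equation}\label{eq:step}
\overline{P(\gamma_j)}\ \ge\ \overline{P(\beta_j)}\cdot\overline{P(\gamma_{j+1})},
\end{equation}
and so $\overline{P(\beta)}\ge\prod_j\overline{P(\beta_j)}$.

We first remove the grading shifts. Let $\ell$ be the sum of the linking numbers between different parts, so that $\operatorname{wr}(\beta)-\sum_j\operatorname{wr}(\beta_j)=2\ell$. The hypothesis says that
\[ P(\beta)=\nu^{\ell}\prod_jP(\beta_j) \]
for a fixed monomial $\nu$. By \eqref{eq:shift}, the exponent of $A$ in $\nu$ is $-1$. Let $I$ be the set of $A$-degrees that occur in the product; it is finite and nonempty. The $A$-degrees that occur in $P(\beta)$ form the set $I-\ell$, and by the inequality above this set contains $I$. Hence $\ell=0$, and $P(\beta)=\prod_jP(\beta_j)$.

It follows that every inequality \eqref{eq:step} is an equality. By parts (1) and (2) of Proposition~\ref{prop:ext}, we then have the chain
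\[ \frac{P(\beta)}{1-t}\ \le\ \frac{P(\beta_1)P(\gamma_2)}{1-t}\ \le\ \frac{P(\beta_1)P(\beta_2)P(\gamma_3)}{1-t}\ \le\ \dots\ \le\ \frac{\prod_jP(\beta_j)}{1-t}. \]
Its two ends are equal, so $P(\beta)=P(\beta_1)P(\gamma_2)$.

Apply Proposition~\ref{prop:ext}(3) to the partition of $L$ into $L_1$ and the rest. It gives $H(\beta)\cong H^0$, so $f$ acts injectively on $H(L)$ by Lemma~\ref{lem:split}. By Theorem~\ref{thm:torsion}, a sphere separates $L_1$ from the rest of $L$. The order of the parts was arbitrary, so the same is true of every $L_j$. \qed

\subsection{Proof of Theorem~\ref{thm:total}}

Given $a\subset L_1$ and $b\subset L_2$, again choose an adapted braid with $a$ and $b$ in positions $k$ and $k+1$. Let $g$ consist of the differences $x_{a'}-x_k$ for the other components $a'$ of $L_1$, and $x_{b'}-x_{k+1}$ for the other components $b'$ of $L_2$. This list is internal. After a linear change of the Koszul generators, $\hH(L)$ is the homology of $C(\beta)\otimes K(g,z,x_{k+1})$.

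By Lemma~\ref{lem:translate}, $H_g(\beta)=M\otimes\Q[e]$, where $M$ is the homology of $\overline C(\beta)\otimes K(g)\otimes\Lambda[\bar\theta]$. Each $g_j$ acts as zero on Koszul homology, so every difference $x_i-x_j$ acts on $M$ as $0$ or $\pm z$. Thus $M$ is a finitely generated graded $\Q[z]$-module, and $f$ acts on it as a positive power of $z$.

The operator $x_{k+1}$ is $e$ plus an operator on $\overline C(\beta)$, so its Koszul complex just removes the factor $\Q[e]$. The long exact sequence for the remaining cone, that of $z$, gives
\begin{equation}\label{eq:count}
\dim\hH(L)=\dim\ker(z|_M)+\dim\coker(z|_M)=\rank_{\Q[z]}M+2\dim\ker(z|_M).
\end{equation}

By the last statement of Proposition~\ref{prop:local}, the rank of $M$ does not change when $\beta$ is replaced by $\beta_1\sqcup\beta_2$. For that braid $z$ is injective, so \eqref{eq:count} identifies the rank with $\dim\hH(L_1)\cdot\dim\hH(L_2)$. Therefore
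\begin{equation}\label{eq:defect}
\dim\hH(L)=\dim\hH(L_1)\cdot\dim\hH(L_2)+2\dim\ker(z|_M).
\end{equation}
This proves the inequality. If equality holds, then $f$ acts injectively on $H_g(\beta)$, and Propositions~\ref{prop:ext}(3) and~\ref{prop:sphere} separate $a$ from $b$. \qed

\subsection{Proof of Corollary~\ref{cor:intrinsic}}

Let $K_1,\dots,K_m$ be the components of $L$. Repeated use of Theorem~\ref{thm:total} gives $\dim\hH(L)\ge\prod_c\dim\hH(K_c)$, with equality exactly when $L$ is the split union of the $K_c$.

For a knot $K$, Lemma~\ref{lem:translate} gives $H(K)=\overline H(K)\otimes\Q[e]\otimes\Lambda[\bar\theta]$, where $\overline H(K)$ is the finite-dimensional reduced homology. So $\dim\hH(K)=2\dim\overline H(K)$, and this is also the rank of $H(K)$ over $\Q[e]$.

Rasmussen's spectral sequence gives $\dim\overline H(K)\ge\dim\widetilde{Kh}(K;\Q)$ \cite{ras}. By \cite{km}, the right side equals $1$ only for the unknot. This proves (1).

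The limit in (2) is the rank of $H(L)$ over $\Q[x_{K_1},\dots,x_{K_m}]$. Splitting off one component at a time with Proposition~\ref{prop:local} shows that this rank is $\prod_c\dim\hH(K_c)$. This proves (2). \qed

\section{Sample computations}\label{sec:ex}

Take $\beta=\sigma_1^{2r}$ with $r\ge1$, whose closure is the torus link $T(2,2r)$, and let $g$ be empty. Then
\[ H^0[y]=\Q[z,y,e]\otimes\Lambda[\vartheta,\bar\theta], \]
and by \cite{gh} the module $Y$ is the ideal $(z,y,\vartheta)^r$. It has no $y$-torsion, so the Batson--Seed type spectral sequence collapses at once, although the link is not split. The linking is recorded instead by the quotient $H^0[y]/Y$, which is supported on $z=y=0$.

The kernel of $z$ on $H=Y/yY$ is free over $\Q[e]\otimes\Lambda[\bar\theta]$, with basis
\[ z^iy^j\quad(i+j=r,\ j\ge1)\qquad\text{and}\qquad\vartheta z^iy^j\quad(i+j=r-1,\ j\ge1). \]
There are $2r-1$ of these. Equation~\eqref{eq:defect} gives
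\[ \dim\hH(T(2,2r))=4+4(2r-1)=8r. \]
In particular, $\hH$ has dimension $8$ for the Hopf link and $4$ for the two-component unlink. Khovanov homology has rank $4$ for both.

This example also shows where the argument is specific to triply graded homology. In Khovanov homology the operator $x_a-x_b$ is nilpotent, so Lemma~\ref{lem:split} fails and there is no second direction in which to pull the components apart. The Hopf link rules out a version of Theorem~\ref{thm:total} for the ordinary Khovanov rank. It does not rule out a graded version, which we leave open.

\begin{question}
Suppose that $Kh(L_1\cup L_2;\F_2)\cong Kh(L_1;\F_2)\otimes Kh(L_2;\F_2)$ as bigraded vector spaces. Must the link split along $L_1\cup L_2$?
\end{question}

\appendix
\section{Index of notation}

\begin{center}
\begin{tabular}{ll}
$F(\beta)$, $C(\beta)$ & Rouquier complex and its termwise Hochschild cohomology\\
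$H(\beta)$, $P(\beta)$ & triply graded homology and its Poincar\'e series, unshifted\\
$\hH(L)$ & homology after one Koszul reduction on each component\\
$k$ & number of strands of $L_1$ in an adapted braid\\
$d_0$, $d$ & the differential and its deformation\\
$d_-$ & Rasmussen's $\mathfrak{sl}_2$ differential\\
$g$, $K(g)$ & an internal list and its Koszul complex\\
$H_g$, $Y_g$ & undeformed and deformed homology with the factor $K(g)$\\
$H^0$ & $H_g$ of the split braid $\beta_1\sqcup\beta_2$\\
$S$ & $\Q[x_1,\dots,x_n]\otimes\Lambda[\theta_1,\dots,\theta_n]$\\
$f$ & product of the $x_a-x_b$ with $a\subset L_1$ and $b\subset L_2$\\
$z$, $z'$, $\vartheta$ & $x_k-x_{k+1}$,\ \ $x_k+x_{k+1}$,\ \ $\theta_k-\theta_{k+1}$\\
$t$ & $Q^{-2}T^2$, the weight of $y$\\
$\calU$ & the periodic complex \eqref{eq:periodic}
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{bghw} W. Ballinger, E. Gorsky, M. Hogancamp and J. Wang, \emph{Stable deformed $\mathfrak{gl}_N$ homology of torus knots}, arXiv:2507.00175.

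\bibitem{bn} D. Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications 16 (2007).

\bibitem{bs} J. Batson and C. Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. 164 (2015).

\bibitem{ck} S. Cautis and J. Kamnitzer, \emph{Knot homology via derived categories of coherent sheaves IV, coloured links}, Quantum Topol. 8 (2017).

\bibitem{dowlin} N. Dowlin, \emph{A spectral sequence from Khovanov homology to knot Floer homology}, J. Amer. Math. Soc. 37 (2024).

\bibitem{ekt} S. Eliahou, L. Kauffman and M. Thistlethwaite, \emph{Infinite families of links with trivial Jones polynomial}, Topology 42 (2003).

\bibitem{gh} E. Gorsky and M. Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. 26 (2022).

\bibitem{haiman} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).

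\bibitem{hn} M. Hedden and Y. Ni, \emph{Khovanov module and the detection of unlinks}, Geom. Topol. 17 (2013).

\bibitem{hughes} M. Hughes, \emph{A note on Khovanov--Rozansky $\mathfrak{sl}_2$-homology and ordinary Khovanov homology}, J. Knot Theory Ramifications 23 (2014).

\bibitem{kh} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000).

\bibitem{khfrob} M. Khovanov, \emph{Link homology and Frobenius extensions}, Fund. Math. 190 (2006).

\bibitem{khsoergel} M. Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. 18 (2007).

\bibitem{kr1} M. Khovanov and L. Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. 199 (2008).

\bibitem{kr2} M. Khovanov and L. Rozansky, \emph{Matrix factorizations and link homology II}, Geom. Topol. 12 (2008).

\bibitem{km} P. Kronheimer and T. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. 113 (2011).

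\bibitem{ls} R. Lipshitz and S. Sarkar, \emph{Khovanov homology also detects split links}, Amer. J. Math. 144 (2022).

\bibitem{ras} J. Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. 19 (2015).

\bibitem{wang} J. Wang, \emph{Split link detection for $\mathfrak{sl}(P)$ link homology in characteristic $P$}, J. Topol. 16 (2023).

\bibitem{xz} Y. Xie and B. Zhang, \emph{Classification of links with Khovanov homology of minimal rank}, J. Eur. Math. Soc. 27 (2025).

\end{thebibliography}

\end{document}
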